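\documentclass[11pt]{article}
\usepackage{times,a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\FO}{\textup{FO}}
\newcommand{\cls}[1]{\mathscr{#1}}
\newcommand{\Gfin}{\textsc{Graph}_{\textup{fin}}}
\newcommand{\Ffin}{\textsc{Forb}_{\textup{fin}}}
\newcommand{\tame}{\theta_{\textup{tame}}}
\newcommand{\odd}{\theta_{\textup{odd}}}
\newcommand{\LT}{\L o\'s-Tarski}

\begin{document}

\title{Odd Cycles and the Failure of the \LT\ Theorem\\ on Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chen and Flum showed that the \LT\ Theorem breaks down on finite
graphs in two ways.
\begin{itemize}
\item[--] Some first-order definable class of finite graphs is closed under
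  induced subgraphs and yet needs infinitely many forbidden induced
  subgraphs.
\item[--] When finitely many suffice, one can neither compute them from a
  defining sentence nor bound their size by a computable function of its
  length.
\end{itemize}
We give short proofs of both results. The first follows from one counting
argument about odd cycles, with no orderings and no interpretations. The
second needs in addition only the undecidability of the halting problem for
two-counter machines.
\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it is closed under induced
subgraphs. Sometimes finitely many forbidden induced subgraphs describe such
a class. For cographs, the path on four vertices is enough. For bipartite
graphs, on the other hand, one has to forbid every odd cycle. A class of the
first kind is always definable in first-order logic (\FO), even by a
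universal sentence. If infinite graphs are admitted, the theorem of
\L o\'s~\cite{los} and Tarski~\cite{tarski} gives the converse: every
hereditary class defined by an \FO-sentence is of the first kind.

Tait~\cite{tait} showed that the \LT\ Theorem fails on finite structures.
Gurevich~\cite{gurevich} showed that an equivalent universal sentence, where
one exists, can be longer than any prescribed computable bound. Both use
ordered structures with several relations. Chen and Flum~\cite{cf} obtained
the corresponding results for undirected graphs. We reprove the four theorems
announced in their introduction, under the same numbers as in the arXiv
version. Write $\Gfin(\varphi)$ for the class of finite graphs satisfying
$\varphi$, and $\Ffin(\cls F)$ for the class of finite graphs that contain no
induced copy of a member of $\cls F$. The main result is the following.

\begin{theo}[Tait's Theorem for graphs]\label{thm:tait}
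There is an \FO-sentence $\varphi$ such that $\Gfin(\varphi)$ is hereditary
but differs from $\Ffin(\cls F)$ for every finite set $\cls F$ of graphs.
\end{theo}

\noindent One cannot tell effectively which sentences behave in this way.

\begin{theo}\label{thm:decide}
No algorithm decides, given an \FO-sentence $\varphi$ with hereditary
$\Gfin(\varphi)$, whether $\Gfin(\varphi)=\Gfin(\mu)$ for some universal
sentence $\mu$.
\end{theo}

\noindent Even when a finite description is known to exist, it is out of
reach.

\begin{theo}\label{thm:compute}
No algorithm computes, given an \FO-sentence $\varphi$ that is equivalent to
a universal sentence on finite graphs, a universal $\mu$ with
$\Gfin(\varphi)=\Gfin(\mu)$. Nor does any algorithm compute from such a
$\varphi$ a finite set $\cls F$ of finite graphs with
$\Gfin(\varphi)=\Ffin(\cls F)$.
\end{theo}

\begin{theo}[Gurevich's Theorem for graphs]\label{thm:gur}
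For every computable $f:\mathbb N\to\mathbb N$ there is an \FO-sentence
$\varphi$ such that
\begin{enumerate}
\item[(i)] $\Gfin(\varphi)=\Gfin(\mu)$ for some universal sentence $\mu$, and
\item[(ii)] every such $\mu$ satisfies $|\mu|\ge f(|\varphi|)$.
\end{enumerate}
\end{theo}

\paragraph{Our technical contributions.}
The class we use for Theorem~\ref{thm:tait} is easy to state. Given a clique
$Q$ with six vertices, split the remaining vertices into two layers according
to the parity of their number of neighbors in $Q$. A graph belongs to the
class if, for every such $Q$,
\begin{itemize}
\item[--] for each edge inside one layer, all but at most one of the vertices
  of the other layer are adjacent to exactly one of its ends, and
\item[--] at least one of the two layers induces a bipartite graph.
\end{itemize}
This class is visibly hereditary. The point is that the first condition makes
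the second one expressible in \FO. An odd cycle has no proper $2$-coloring,
so an odd cycle in one layer bounds the size of the other layer by its
length. If both layers contain odd cycles, they must therefore \emph{be} odd
cycles, and this situation has a first-order description. The complete proof
is in Sections~\ref{sec:idea} and~\ref{sec:tait}. With seven layers in place
of two, the same graphs have room for the run of a counter machine, and the
other three theorems follow.

\paragraph{Related research.}
Chen and Flum~\cite{cf} transfer the ordered structures of Tait and Gurevich
to graphs. For this they develop strongly existential interpretations,
represent elements by pairs of vertices, and encode relations by cycles and
by paths with ears. We keep the overall plan that they inherit
from~\cite{tait,gurevich}: delete certain maximal members from a universally
defined class, and let a machine choose which ones.

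The closest work, and the most direct earlier proof of
Theorem~\ref{thm:tait} that we know, is due to
Eleftheriadis~\cite[Section~3]{elef}. He orders the two sides of a half-graph
by inclusion of neighborhoods, marks successors by edges and non-edges, and
fixes the ends of the orders with a gadget on $14$ vertices, whose embeddings
he determines by a case analysis. The idea that two sides bound each other's
size comes from his proof, and Lemma~\ref{lem:count} adapts it. What we add
is the use of odd cycles, which removes the orders and their endpoints. We
also replace the gadget by a large clique, a common way of simulating colors,
which removes the case analysis.

Our subject is the four theorems above, and we do not address two
refinements: the examples of~\cite{elef} have clique-width at most~$4$,
and~\cite{cf} also keeps track of quantifier prefixes. For classes of finite
structures on which the \LT\ Theorem does hold, see~\cite{adg}.

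\paragraph{Organization of this paper.}
Section~\ref{sec:pre} recalls the link between universal sentences and
minimal forbidden graphs. Section~\ref{sec:idea} contains the counting
argument, and Section~\ref{sec:tait} deduces Theorem~\ref{thm:tait}. We prove
Theorem~\ref{thm:gur} in Section~\ref{sec:gur}, and
Theorems~\ref{thm:decide} and~\ref{thm:compute} in Section~\ref{sec:und}.

\section{Preliminaries}\label{sec:pre}

\paragraph{Graphs and first-order logic.}
Graphs are undirected, loopless, and nonempty, and we view them as structures
with one binary relation $E$. They are finite unless we say otherwise. By
$G[X]$ we denote the subgraph induced on $X$. A sentence is \emph{universal}
if it is built from literals using $\wedge$, $\vee$, and $\forall$. The length
of a sentence $\varphi$ is $|\varphi|$.

\paragraph{Obstructions.}
An \emph{obstruction} of a class $\cls C$ is a graph outside $\cls C$ whose
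proper induced subgraphs all belong to $\cls C$. The next lemma is folklore.

\begin{lem}\label{lem:obs}
Let $\cls C$ be a hereditary class of finite graphs.
\begin{enumerate}
\item[(a)] If $\cls C=\Ffin(\cls F)$, then $\cls F$ contains a copy of every
  obstruction.
\item[(b)] If $\cls C=\Gfin(\mu)$ with universal $\mu$, then every
  obstruction has at most $|\mu|$ vertices.
\item[(c)] If the obstructions have bounded size, then $\cls C=\Gfin(\mu)$
  for some universal $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An obstruction contains an induced copy of some $F\in\cls F$. As
$F\notin\cls C$, this copy is the whole obstruction.

(b) Write $\mu$ as $\forall x_1\ldots\forall x_k\,\mu_0$ with $k\le|\mu|$ and
quantifier-free $\mu_0$. An obstruction contains a tuple falsifying $\mu_0$.
This tuple induces a graph outside $\cls C$, so it contains all vertices.

(c) A graph is in $\cls C$ if and only if it has no induced copy of an
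obstruction. Up to isomorphism there are finitely many obstructions, and a
universal sentence excludes each of them.
\end{proof}

\section{The basic idea: counting along odd cycles}\label{sec:idea}

Fix $m\ge2$. For Theorem~\ref{thm:tait} the case $m=2$ suffices. A
\emph{root} of a graph $G$ is a clique $Q$ with exactly $3m$ vertices, and we
then call $(G,Q)$ a \emph{rooted graph}. The vertices outside $Q$ are
partitioned into the possibly empty \emph{layers}
\[
V_i:=\{v\in V(G)\setminus Q\mid
 \text{the number of neighbors of $v$ in $Q$ is congruent to $i$ modulo $m$}\},
\]
whose indices we read modulo $m$. A vertex stays in its layer when we pass to
an induced subgraph containing it and $Q$.

A vertex $z$ \emph{misses} an edge $xy$ if it is adjacent to both or to
neither of $x$ and $y$. Going once around a cycle, we enter the neighborhood
of $z$ as often as we leave it. Hence
\begin{equation}\label{eq:parity}
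\text{a cycle is odd if and only if $z$ misses an odd number of its edges.}
\end{equation}

\begin{defn}
A rooted graph $(G,Q)$ is
\begin{itemize}
\item[--] \emph{tame} if, for all $i$, each edge of $G[V_i]$ is missed by at
  most one vertex of $V_{i+1}$;
\item[--] \emph{odd} if, for all $i$, the graph $G[V_i]$ contains an odd
  cycle.
\end{itemize}
\end{defn}

\noindent Being tame and being not odd both pass to induced subgraphs that
contain $Q$.

\begin{lem}\label{lem:count}
Let $(G,Q)$ be tame and odd, where $G$ may be infinite.
\begin{enumerate}
\item[(a)] The graphs $G[V_i]$ are odd cycles, all of the same length.
\item[(b)] For each $i$ and each edge $e$ of $G[V_i]$, some vertex of
  $V_{i+1}$ misses $e$ and no other edge of $G[V_i]$.
\item[(c)] If $H$ is a proper induced subgraph of $G$ containing $Q$, then
  $(H,Q)$ is not odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_i$ be a shortest odd cycle in $G[V_i]$. It has no chord, since a chord
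would give a shorter odd cycle. For $z\in V_{i+1}$ consider the set of edges
of $C_i$ missed by $z$. These sets are nonempty by~\eqref{eq:parity} and
pairwise disjoint by tameness. Therefore
\begin{equation}\label{eq:count}
|V_{i+1}|\le|E(C_i)|=|V(C_i)|\le|V_i|.
\end{equation}
This holds for all $i$ modulo $m$, so we have equality throughout. Thus
$G[V_i]=C_i$, which gives~(a). Moreover, the sets of missed edges are
singletons and cover $E(C_i)$, which gives~(b). In~(c), the graph $H$ lacks a
vertex of some $C_i$, so its $i$th layer contains no cycle.
\end{proof}

We regard $Q$ as a unary relation. Membership in $V_i$ is then
\FO-definable, and tameness is expressed by a sentence $\tame$ in the
vocabulary $\{E,Q\}$. Let $\odd$ be the \FO-sentence stating:
\begin{quote}
every $G[V_i]$ is nonempty and $2$-regular, and statement~(b) of
Lemma~\ref{lem:count} holds.
\end{quote}

\begin{cor}\label{cor:odd}
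A finite tame rooted graph is odd if and only if it satisfies $\odd$.
\end{cor}

\begin{proof}
If it is odd, it satisfies $\odd$ by Lemma~\ref{lem:count}. Conversely,
assume $\odd$. Being finite, nonempty, and $2$-regular, $G[V_i]$ contains a
cycle. Some vertex misses exactly one edge of this cycle, so the cycle is odd
by~\eqref{eq:parity}.
\end{proof}

\section{Tait's Theorem for finite graphs}\label{sec:tait}

We need large rooted graphs that are tame and odd. For odd $n\ge5$, an
\emph{$n$-scaffold} consists of a clique $Q=\{q_1,\ldots,q_{3m}\}$ and
vertices $(i,x)$ with $0\le i<m$ and $x\in\mathbb Z_n$, subject to the
following rules.
\begin{itemize}
\item[--] The neighbors of $(i,x)$ in $Q$ are $q_1,\ldots,q_i$. Thus
  $V_i=\{i\}\times\mathbb Z_n$.
\item[--] The neighbors of $(i,x)$ in $V_i$ are $(i,x-1)$ and $(i,x+1)$.
\item[--] $(i,x)$ is adjacent to $(i+1,z)$ if and only if the residue of
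  $x+z$ in $\{0,\ldots,n-1\}$ is odd.
\end{itemize}
The last rule is symmetric in $x$ and $z$, so it is consistent for $m=2$ as
well. Edges between distinct layers that are not consecutive modulo $m$ may
be chosen freely.

\begin{lem}\label{lem:scaffold}
If $G$ is an $n$-scaffold, then $Q$ is its only root, and $(G,Q)$ is tame and
odd.
\end{lem}

\begin{proof}
A clique with a vertex outside $Q$ has at most $m-1$ vertices in $Q$ and at
most two in each layer, hence fewer than $3m$ in all. Each layer is an odd
cycle. Finally, $(i+1,z)$ misses the edge between $(i,x)$ and $(i,x+1)$
exactly if the residues of $x+z$ and $x+z+1$ have the same parity. This
happens only if $x+z\equiv-1\pmod n$, so for only one $z$.
\end{proof}

Given an $\{E,Q\}$-sentence $\theta$, let $\theta'$ arise from it by replacing
every atom $Qx$ with $\bigvee_j x=y_j$, where $y_1,\ldots,y_{3m}$ are new
variables. Put
\[
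[\theta]:=\forall y_1\ldots\forall y_{3m}
 \Big(\bigwedge_{j<j'}Ey_jy_{j'}\to\theta'\Big).
\]
A graph $G$ satisfies $[\theta]$ if and only if $(G,Q)\models\theta$ for every
root $Q$ of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:tait}]
Let $\cls C$ consist of the finite graphs $G$ such that $(G,Q)$ is tame and
not odd for every root $Q$. This class is hereditary, and by
Corollary~\ref{cor:odd},
\[
\cls C=\Gfin\big([\tame\wedge\neg\odd]\big).
\]
Let $G$ be an $n$-scaffold. Then $G\notin\cls C$ by Lemma~\ref{lem:scaffold}.
A proper induced subgraph $H$ of $G$ either has no root, or has $Q$ as its
only root. In the latter case $(H,Q)$ is tame and, by
Lemma~\ref{lem:count}\,(c), not odd. In both cases $H\in\cls C$. So $G$ is an
obstruction. As $n$ can be arbitrarily large, Lemma~\ref{lem:obs}\,(a)
completes the proof.
\end{proof}

\section{Gurevich's Theorem for finite graphs}\label{sec:gur}

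We now exclude only some of the odd rooted graphs. For an $\{E,Q\}$-sentence
$\gamma$ let
\[
\varphi(\gamma):=\big[\tame\wedge\neg(\odd\wedge\gamma)\big].
\]
A \emph{$\gamma$-witness} is a finite rooted graph that is tame, odd, and a
model of $\gamma$. By Corollary~\ref{cor:odd}, a finite graph $G$ satisfies
$\varphi(\gamma)$ if and only if, for each root $Q$, the pair $(G,Q)$ is tame
and not a $\gamma$-witness.

\begin{prop}\label{pro:gamma}
The class $\Gfin(\varphi(\gamma))$ is hereditary. Furthermore:
\begin{enumerate}
\item[(a)] Each of its obstructions with more than $3m+4$ vertices is a
  $\gamma$-witness for some choice of root.
\item[(b)] Each scaffold satisfying $\gamma$ is one of its obstructions.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $(G,Q)$ is tame for all roots $Q$. We claim that every proper
induced subgraph $H$ of $G$ satisfies $\varphi(\gamma)$. Indeed, let $Q$ be a
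root of $H$. Then $(H,Q)$ is tame. If it were odd, then $(G,Q)$ would be odd
too, contrary to Lemma~\ref{lem:count}\,(c).

The claim shows that the class is hereditary, and together with
Lemma~\ref{lem:scaffold} it gives~(b). For~(a), note that a failure of
tameness is already present in the subgraph induced on the root, one edge,
and two further vertices. So an obstruction with more than $3m+4$ vertices is
tame for all roots, and it can only violate $\varphi(\gamma)$ by being a
$\gamma$-witness.
\end{proof}

A \emph{two-counter machine} $M$ has states $0,\ldots,k$, where $k=k(M)\ge2$,
and two counters with values in $\mathbb N$. Each state $s<k$ carries one
instruction, of one of the forms
\begin{itemize}
\item[--] add $1$ to counter $j$ and go to state $p$;
\item[--] if counter $j$ is zero, go to state $p$; otherwise subtract $1$
  from it and go to state $p'$.
\end{itemize}
The machine starts in state $0$ with both counters zero and halts on reaching
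state $k$. Let $h(M)\in\mathbb N\cup\{\infty\}$ be the number of steps it
makes. The following is the only external result that we use.

\begin{theo}[Minsky {\cite[Chapter~14]{minsky}}]\label{thm:minsky}
It is undecidable whether a given two-counter machine halts.
\end{theo}

\noindent For $t\in\mathbb N$ with $t\le h(M)$ let $c_t:=(t,s,a,b)$, where $s$
is the state and $a,b$ are the counter values after $t$ steps.

From now on $m=7$, so that in a scaffold the edges from $V_0$ to
$V_2,\ldots,V_5$ are ours to choose. In any rooted graph, and for $x\in V_0$,
let $T(x)$, $S(x)$, $A(x)$, $B(x)$ be the sets of neighbors of $x$ in $V_2$,
$V_3$, $V_4$, $V_5$, respectively. Put
\[
c(x):=\big(|T(x)|,|S(x)|,|A(x)|,|B(x)|\big).
\]
For $x,y\in V_0$ we write $x\Rightarrow y$ if $|S(x)|=s$ for some $s<k$ and
\begin{itemize}
\item[--] $T(y)$ consists of $T(x)$ and exactly one further vertex;
\item[--] $|S(y)|$ is the next state according to the instruction of $s$,
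  where a zero test asks whether $A(x)$, respectively $B(x)$, is empty;
\item[--] $A(y)$ and $B(y)$ arise from $A(x)$ and $B(x)$ by adding one
  vertex, removing one vertex, or changing nothing, as this instruction
  prescribes for the two counters.
\end{itemize}
No counting beyond $k$ is involved, so we can compute from $M$ an \FO-formula
expressing $x\Rightarrow y$. If $c(x)=c_t$ and $x\Rightarrow y$, then
$t<h(M)$ and $c(y)=c_{t+1}$. We can likewise compute the following two
sentences.
\begin{itemize}
\item[$\gamma_M$:] There is an $o\in V_0$ with $c(o)=(0,0,0,0)$ such that
  every other $y\in V_0$ has a neighbor $x\in V_0$ with $x\Rightarrow y$.
\item[$\delta_M$:] $\gamma_M$ holds, and $|S(y)|=k$ for some $y\in V_0$.
\end{itemize}

\begin{lem}\label{lem:run}
Let $M$ be a two-counter machine.
\begin{enumerate}
\item[(a)] Every $\gamma_M$-witness has at most $14\,h(M)+28$ vertices. If a
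  $\delta_M$-witness exists, then $M$ halts.
\item[(b)] For every integer $\ell$ with $k(M)\le\ell\le h(M)$, some
  $(2\ell+1)$-scaffold satisfies $\gamma_M$. If $\ell=h(M)$, it also satisfies
  $\delta_M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(G,Q)$ be a $\gamma_M$-witness, with $o$ as in $\gamma_M$. We show by
induction on $t$ that for all $y\in V_0$ with $|T(y)|=t$,
\begin{equation}\label{eq:run}
t\le h(M),\qquad c(y)=c_t,\qquad
\text{and $y$ has distance at most $t$ from $o$ in $G[V_0]$.}
\end{equation}
This is clear for $y=o$. Any other $y$ has a neighbor $x\in V_0$ with
$x\Rightarrow y$. Then $|T(x)|=t-1$, and~\eqref{eq:run} for $x$
implies~\eqref{eq:run} for $y$.

By Lemma~\ref{lem:count}\,(a), all layers are cycles of one length $2\ell+1$.
Some vertex of $G[V_0]$ has distance $\ell$ from $o$, so $\ell\le h(M)$.
Hence $G$ has $21+7(2\ell+1)\le14\,h(M)+28$ vertices. If $\delta_M$ holds,
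then by~\eqref{eq:run} some $c_t$ has state $k$, so $M$ halts.

(b) Put $n:=2\ell+1\ge5$. For $x\in\mathbb Z_n$ let $d(x)\le\ell$ be the
distance from $o:=(0,0)$ to $(0,x)$ on the cycle $V_0$, and write
$c_{d(x)}=(u_2,u_3,u_4,u_5)$. All four entries are at most $\ell$. For
$j=2,\ldots,5$ join $(0,x)$ to the vertices $(j,z)$ with $0\le z<u_j$, and add
no other optional edges. Then $c((0,x))=c_{d(x)}$. Each $(0,y)\ne o$ has a
neighbor $(0,x)$ with $d(x)=d(y)-1$. Since we chose initial segments of the
layers, $(0,x)\Rightarrow(0,y)$. So $\gamma_M$ holds. If $\ell=h(M)$, then the
vertex $(0,\ell)$ carries the state $k$.
\end{proof}

\begin{cor}\label{cor:psi}
For every $M$, the sentence $\psi_M:=\varphi(\delta_M)$ is equivalent to a
universal sentence on finite graphs. If $k(M)\le h(M)<\infty$, then
$\Gfin(\psi_M)$ has an obstruction with more than $h(M)$ vertices.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:run}\,(a), the $\delta_M$-witnesses have bounded size if $M$
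halts, and there are none otherwise. By Proposition~\ref{pro:gamma}, the class
$\Gfin(\psi_M)$ is thus hereditary with obstructions of bounded size, and
Lemma~\ref{lem:obs}\,(c) applies. The second claim follows from
Lemma~\ref{lem:run}\,(b) with $\ell=h(M)$ and
Proposition~\ref{pro:gamma}\,(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gur}]
Some halting machine $M$ satisfies $h(M)\ge\max\{k(M),f(|\psi_M|)\}$.
Otherwise we could decide whether a machine halts by running it for this
computable number of steps, contrary to Theorem~\ref{thm:minsky}. Take
$\varphi:=\psi_M$ for such an $M$. Corollary~\ref{cor:psi} gives~(i).
Together with Lemma~\ref{lem:obs}\,(b), it shows that every $\mu$ as in~(i)
satisfies $|\mu|>h(M)\ge f(|\varphi|)$.
\end{proof}

\begin{rem}
In~\cite[Section~6]{cf} the sentence of Theorem~\ref{thm:gur} is preserved
under induced subgraphs of infinite graphs as well. To obtain this, add to
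$\delta_M$ the conjunct
\begin{quote}
for each edge $xy$ inside $V_0$, the sets $T(x)$ and $T(y)$ differ in at most
one vertex.
\end{quote}
The scaffolds built in Lemma~\ref{lem:run}\,(b) satisfy it, so the proofs
above are unaffected, and they yield a halting $M$.

Let $G$ be a possibly infinite model of $\varphi(\delta_M)$, and let $H$ be a
proper induced subgraph with a root $Q$. Then $(H,Q)$ is tame. Suppose that it
satisfies $\odd\wedge\delta_M$. By the new conjunct, $T(y)$ is finite for all
$y$ in the component of $o$ in $H[V_0]$, so the induction
proving~\eqref{eq:run} works in this component. The component therefore has
radius at most $h(M)$ and, being $2$-regular, is a cycle. By $\odd$
and~\eqref{eq:parity}, every cycle inside a layer of $H$ is odd. If one layer
contains an odd cycle, the next is finite as in~\eqref{eq:count}, and so it
contains a cycle too. Hence $(H,Q)$ is odd. Then so is $(G,Q)$, contradicting
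Lemma~\ref{lem:count}\,(c). Thus $H\models\varphi(\delta_M)$.
\end{rem}

\section{Two undecidable problems}\label{sec:und}

The remaining theorems follow by applying the supposed algorithms to the
sentences of Section~\ref{sec:gur}.

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
For every $M$ the class $\Gfin(\varphi(\gamma_M))$ is hereditary. If $M$
halts, its obstructions have bounded size by
Proposition~\ref{pro:gamma}\,(a) and Lemma~\ref{lem:run}\,(a). If $M$ does not
halt, it has arbitrarily large obstructions by
Proposition~\ref{pro:gamma}\,(b) and Lemma~\ref{lem:run}\,(b). By
Lemma~\ref{lem:obs}, the sentence $\varphi(\gamma_M)$ is therefore equivalent
to a universal sentence on finite graphs if and only if $M$ halts. Now apply
Theorem~\ref{thm:minsky}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
Suppose that an algorithm of either kind exists. By
Corollary~\ref{cor:psi}, every $\psi_M$ is a legitimate input. From the
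output, $\mu$ or $\cls F$, we read off by Lemma~\ref{lem:obs} a bound $N$ on
the number of vertices of the obstructions of $\Gfin(\psi_M)$. If $M$ halts,
then $h(M)<\max\{k(M),N\}$, again by Corollary~\ref{cor:psi}. Running $M$ for
this many steps thus decides whether it halts, contrary to
Theorem~\ref{thm:minsky}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{adg}
A.~Atserias, A.~Dawar, and M.~Grohe.
Preservation under extensions on well-behaved finite structures.
\emph{SIAM Journal on Computing}, 38(4):1364--1381, 2008.

\bibitem{cf}
Y.~Chen and J.~Flum.
Forbidden induced subgraphs and the \L o\'s-Tarski Theorem.
\emph{The Journal of Symbolic Logic}, 2024.
Numbering refers to the version arXiv:2008.00420, August 2020.

\bibitem{elef}
I.~Eleftheriadis.
Extension preservation on dense graph classes.
In \emph{Computer Science Logic (CSL 2025)}. arXiv:2408.02388.

\bibitem{gurevich}
Y.~Gurevich.
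Toward logic tailored for computational complexity.
In \emph{Computation and Proof Theory}, Lecture Notes in Mathematics 1104,
pages 175--216. Springer, 1984.

\bibitem{los}
J.~\L o\'s.
On the extending of models (I).
\emph{Fundamenta Mathematicae}, 42:38--54, 1955.

\bibitem{minsky}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{tait}
W.~W. Tait.
A counterexample to a conjecture of Scott and Suppes.
\emph{The Journal of Symbolic Logic}, 24(1):15--16, 1959.

\bibitem{tarski}
A.~Tarski.
Contributions to the theory of models I, II.
\emph{Indagationes Mathematicae}, 16:572--588, 1954.

\end{thebibliography}

\end{document}
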